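# Waiting for Trade until a Random Deadline: A Short Proof of Preusser's Commitment Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper gives a short proof of the commitment theorem of Preusser (2025) for markets in which the gains from trade may be negative. A seller faces a Poisson stream of buyers with private signals about a common value, and the market can break down. The theorem says that, when breakdowns are rare, both surplus and profit are maximized by selling only to a buyer with the most favorable signal, up to an exit date. The proof conditions on the date of the breakdown and averages two static inequalities. It needs no additional assumptions and gives an explicit threshold for the breakdown rate. It also bounds the loss from selling to other buyers, which shortens the analysis of equilibria without commitment.

## 1 Introduction

This paper revisits the problem of selling a good when nobody knows whether it ought to be sold. A hidden state determines the seller's value and the common value of the buyers, and trade is efficient only in high states. Buyers arrive one by one, each with a noisy signal. The seller has a signal too, and learns more only from the failure of offers to produce a sale. Meanwhile, the market may break down.

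The main theorem of Preusser (2025), restated below as Theorem 1, solves this problem for a seller who can commit. If the breakdown rate is small, the seller posts one price, which only buyers with the most favorable signal accept, and withdraws the good at a date determined by the seller's own signal. No strategy profile creates more surplus, and the seller keeps all of it.

The hard part is the bound on the surplus at a positive breakdown rate. Admitting less favorable signals makes the sale less selective, but also faster. The first effect must be shown to outweigh the second for all strategy profiles at once. These include profiles that pause, profiles that never exit, and profiles arbitrarily close to the proposed optimum. Preusser first changes time to remove pauses. He then bounds total trading intensity through a subsequence argument, and finally estimates the two terms of a decomposition of the discounted surplus.

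The proof given here conditions on the date of the breakdown. Given that date, the surplus depends only on how long each signal has been admitted, and not on when. Call the total time for which the less favorable signals have been admitted, capped at one, the *exposure*. Relative to the proposed optimum, an early breakdown leaves a gain of at most a constant times the exposure. A late breakdown leaves a loss of at least a constant times the exposure. Exposure only grows, and early breakdowns are unlikely, so the loss prevails. This reasoning applies directly to an arbitrary profile.

Appendix A contains the entire proof of Theorem 1, using only elementary calculus and probability. Section 4 and Appendix B are not needed for it. They show that the argument is also strong enough to recover Preusser's two equilibrium theorems and his finding that the seller exits too late.

**Related literature.** The model, Theorems 1–3, and Proposition 1 are due to Preusser (2025), whose proofs are the only earlier ones I know. I keep his division of the problem into maximizing the surplus and extracting it. I also use two ingredients of his surplus bound. One is the comparison with a waiting rule that has the same sale probability in the zero-surplus state, which he adapts from Lehmann (1988). The other is the linear estimate of the resulting loss, with his constant $L$. The single-crossing arguments go back to Karlin and Rubin (1956). The contribution is to make the loss estimate static and global, and to combine it with a gain estimate separately at each breakdown date.

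Treating a discounted payoff as an average over deadlines is a standard device. Preusser himself uses a mixture of cutoffs within his time change. For a general study of discounting in control and stopping problems, see Quah and Strulovici (2013). It is also familiar in mathematical programming that an optimum survives small perturbations if departures from it cause a first-order loss (Mangasarian and Meyer 1979; Burke and Ferris 1993). No result from any of these papers is invoked in the proofs.

## 2 Model

The environment is that of Preusser (2025), in the limit of an unbounded horizon to which his results refer.

**States and payoffs.** The state $\omega$ has a compactly supported prior $\mu$, and $\Omega=[\underline\omega,\bar\omega]$ is the convex hull of the support. A sale of the single good at price $p$ pays $v_B(\omega)-p$ to the buyer and $p-v_S(\omega)$ to the seller. Not trading pays zero. Both values are continuous on $\Omega$, and $v_B$ is strictly increasing. The surplus is $v=v_B-v_S$.

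Say that a continuous $u\colon\Omega\to\mathbb R$ *crosses at* $\omega_u\in(\underline\omega,\bar\omega)$ if $u(\omega)$ always has the sign of $\omega-\omega_u$.

**Assumption 1.** The surplus $v$ crosses at some state $\omega_0$.

**Information.** The seller privately observes a type $y\in Y=[\underline y,\bar y]$ with a positive, jointly continuous density $g(y\mid\omega)$. Each buyer privately observes a signal from a finite set $X$, where $|X|\ge2$. Signal $x$ has a positive, continuous probability $f_x(\omega)$. Given the state, the type and all signals are independent. Write $\mathbb E_y$ for the expectation over states given $y$, and $\pi$ for the marginal distribution of $y$.

**Assumption 2.** For $y>y'$, the ratio $g(y\mid\omega)/g(y'\mid\omega)$ is strictly increasing in $\omega$. There is a signal $\bar x$ such that $f_x/f_{\bar x}$ is strictly decreasing for every $x\ne\bar x$.

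Put $a=f_{\bar x}$. This function is strictly increasing, because $1/a=\sum_x f_x/a$.

**Assumption 3.** $\mathbb E_{\bar y}[va]>0$.

Assumptions 1–3 hold throughout.

**Arrivals and breakdowns.** Buyers arrive unobserved at Poisson rate one. A buyer sees only their signal and the current offer, which consists of a price and a message. The buyer then buys or leaves for good. The game ends with a sale or with a breakdown. The breakdown date $\tau_d$ is independent of everything else and exponential with rate $\lambda\ge0$. If $\lambda=0$, then $\tau_d=\infty$, and functions of time are evaluated there as limits.

**Strategies.** A profile $\sigma=(\alpha,\beta,p,m)$ consists of measurable functions. At date $t$, type $y$ decides whether to make an offer, $\beta(t,y)\in\{0,1\}$, and chooses a price $p(t,y)\in[\min v_B,\max v_B]$ and a message $m(t,y)$. A buyer with signal $x$ accepts $(p,m)$ with probability $\alpha(x,p,m)$. Define

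$$
\gamma_x(t,y)=\beta(t,y)\,\alpha\big(x,p(t,y),m(t,y)\big),\qquad z_x(t,y)=\int_0^t\gamma_x(t',y)\,dt'.
$$

Thus $z_x(t,y)\in[0,t]$ is the time for which signal $x$ has been admitted. Write $z\cdot f=\sum_x z_xf_x$. Absent a breakdown, the good is sold by date $t$ with probability

$$
Q_\sigma(t\mid y,\omega)=1-e^{-z(t,y)\cdot f(\omega)}.\tag{1}
$$

**Expected utilities.** The seller's utility is

$$
V_S(\sigma)=\mathbb E\int_0^\infty\big(p(t,y)-v_S(\omega)\big)e^{-\lambda t}\,dQ_\sigma(t\mid y,\omega).
$$

The buyers' utility $V_B(\sigma)$ has $v_B-p$ in place of $p-v_S$. The expected surplus is $V=V_B+V_S$. A buyer initially regards all arrival dates as equally likely. Up to normalization, the payoff from using $\alpha'$ against $\sigma$ is therefore

$$
\mathbb E\int_0^\infty (v_B-p)\,\beta\sum_x f_x\,\alpha'(x,p,m)\,e^{-\lambda t}(1-Q_\sigma)\,dt.\tag{2}
$$

**Solution concept.** Buyers *best reply* if $\alpha'=\alpha$ maximizes (2). In that case $V_B(\sigma)\ge0$, since rejecting every offer is feasible. The *commitment profit* is the supremum of $V_S$ over profiles in which buyers best reply. Such a profile is an *equilibrium* if, in addition, the seller's strategy maximizes $V_S$ given $\alpha$.

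## 3 The problem with commitment

### 3.1 Bounding the expected surplus

Let $\tau_{\bar x}$ be the first arrival date of a buyer with signal $\bar x$. Given exit times $s\colon Y\to\mathbb R_+$, *waiting until $s$* means selling to this buyer in the event

$$
A_s=\{\tau_{\bar x}\le s(y)\wedge\tau_d\}
$$

and otherwise not selling. For a continuous payoff $u$, let $F_u(t,y)=\mathbb E_y[u\,a\,e^{-at}]$. This has the sign of $\mathbb E[u\mid\tau_{\bar x}=t,y]$, and

$$
\mathbb E[u\,\mathbf 1_{A_s}]=\int_Y\int_0^{s(y)}e^{-\lambda t}F_u(t,y)\,dt\,d\pi(y).\tag{3}
$$

The candidate exit times and their surplus are

$$
\bar s(y)=\min\{t\ge0: F_v(t,y)\le0\},\qquad \bar V=\mathbb E[v\,\mathbf 1_{A_{\bar s}}].
$$

Appendix A.1 shows that $\bar s$ is finite and continuous. Let $N(\sigma)$ be the probability that the good is sold to a buyer whose signal is not $\bar x$.

**Lemma 1.** *There is $\bar\lambda>0$ with the following property. For each $\lambda\in[0,\bar\lambda)$ there is $\varepsilon>0$ such that every profile $\sigma$ satisfies*

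$$
V(\sigma)\le\bar V-\varepsilon N(\sigma).
$$

*In particular, $\bar V=\max_\sigma V(\sigma)$.*

**The proof idea.** Fix a date $T$ later than all exit times, and compare $\sigma$ with waiting until $\bar s$.

Suppose the breakdown comes before $T$. Admitting other signals raises the probability of a sale by at most the exposure, and a sale is worth at most $K=\max v$. So $\sigma$ gains at most $K$ per unit of exposure.

Suppose the breakdown comes after $T$. Then waiting has run its course, and speed has no value. Admitting other signals now costs at least some $c>0$ per unit of exposure, because it shifts sales toward states with negative surplus.

The second case has probability $e^{-\lambda T}$ and carries the larger exposure. It therefore suffices that $c\,e^{-\lambda T}>K(1-e^{-\lambda T})$, which gives

$$
\bar\lambda=\frac1T\ln\Big(1+\frac cK\Big).\tag{4}
$$

Appendix A.2 gives the proof, with formulas for $T$ and $c$. I do not claim that (4) is the largest valid threshold.

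### 3.2 Extracting the surplus

**Theorem 1** (Preusser 2025, Theorem 1). *Let $\lambda\in[0,\bar\lambda)$. The commitment profit is $\bar V$. It is attained by a profile in which buyers best reply and the following hold.*

- *Type $y$ makes an offer exactly at the dates $t\le\bar s(y)$. The price is always $\bar p=\mathbb E[v_B\mid A_{\bar s}]$, and the message depends on neither the type nor the date.*
- *A buyer accepts $\bar p$ exactly when their signal is $\bar x$.*

The price $\bar p$ leaves no rent to buyers with signal $\bar x$, and the others value the good less. Appendix A.3 verifies this for every $\lambda$. Hence the theorem holds at every breakdown rate at which waiting maximizes the surplus, whichever threshold is used to guarantee that.

## 4 Equilibria

The term $\varepsilon N(\sigma)$ and formula (4) also simplify the analysis without commitment. The proofs are in Appendix B.

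### 4.1 The seller falls short of the commitment profit

**Theorem 2** (Preusser 2025, Theorem 2). *If $\lambda<\bar\lambda$, then every equilibrium gives the seller strictly less than $\bar V$.*

By Lemma 1, an equilibrium yielding $\bar V$ would sell only to buyers with signal $\bar x$, at an average price of $\bar p$. As in Preusser's argument, some types would then want to keep selling after $\bar s$.

### 4.2 A constant-price equilibrium

**Assumption 4.** The function $v_S$ is strictly decreasing, and $\mathbb E[v_B]<\max v_S$.

If the seller waits until $s$, a buyer who receives an offer reweights the prior by

$$
\nu_s(\omega)=\int_Y\int_0^{s(y)}e^{-(\lambda+a(\omega))t}g(y\mid\omega)\,dt\,dy.
$$

**Theorem 3** (Preusser 2025, Theorem 3). *Under Assumption 4, there is $\lambda^*>0$ such that each $\lambda\in[0,\lambda^*)$ admits a price $p^*$ and exit times $s^*$ with*

$$
p^*=\mathbb E[v_B\mid A_{s^*}],\qquad s^*(y)=\min\{t\ge0:F_{p^*-v_S}(t,y)\le0\}.\tag{5}
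$$

*The function $s^*$ is continuous, positive somewhere, and strictly increasing where positive. The following profile is an equilibrium.*

- *Type $y$ offers $p^*$ exactly at the dates $t\le s^*(y)$, with a message that depends on neither the type nor the date.*
- *A buyer with signal $x$ accepts exactly the prices up to $\int v_Bf_x\nu_{s^*}\,d\mu\big/\int f_x\nu_{s^*}\,d\mu$. This cutoff is $p^*$ for $x=\bar x$ and is strictly lower otherwise.*

The seller's incentives follow from Lemma 1 with the payoff $p^*-v_S$. Since $p^*$ depends on $\lambda$, the threshold must be uniform across prices. Preusser obtains this by proving his surplus bound for sequences of payoffs. Here it follows from the continuity of (4).

### 4.3 Late exits

Let $y_0=\inf\{y:\bar s(y)>0\}$.

**Proposition 1** (Preusser 2025, Proposition 1). *In any equilibrium as in Theorem 3, $s^*>\bar s$ on a nonempty open set of types. If $v_B$ and $v_S$ are affine on the support of $\mu$, then $s^*>\bar s$ on all of $[y_0,\bar y]$.*

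The price is fair to buyers on average, so some type overcharges at its exit date. That type only breaks even there, so its last sale has negative expected surplus.

## Appendix A. Proofs: commitment

Each type's posterior is equivalent to $\mu$, so it assigns positive probability to both sides of any interior state. Posterior expectations of continuous functions are continuous in $y$.

### A.1 Exit times

**Lemma 2.** *If $u$ crosses at $\omega_u$, then $s_u(y)=\min\{t\ge0:F_u(t,y)\le0\}$ is finite and continuous in $y$. Moreover, $F_u(t,y)>0$ for $t<s_u(y)$, and $F_u(t,y)<0$ for $t>s_u(y)$.*

*Proof.* The sign of $F_u(t,y)$ is that of $\mathbb E_y\big[u\,a\,e^{(a(\omega_u)-a)t}\big]$. Since $u$ and $a(\omega_u)-a$ have opposite signs, the integrand strictly decreases in $t$ at every $\omega\ne\omega_u$. It tends to $-\infty$ at every $\omega<\omega_u$. So the expectation decreases strictly and continuously to $-\infty$, which gives finiteness and the signs. For $t>0$, the sets $\{s_u>t\}=\{F_u(t,\cdot)>0\}$ and $\{s_u<t\}=\{F_u(t,\cdot)<0\}$ are open, which gives continuity. ∎

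### A.2 Proof of Lemma 1

For $z\in\mathbb R_+^X$ and $t\ge0$, define

$$
W_y(z)=\mathbb E_y\big[v(1-e^{-z\cdot f})\big],\qquad w_y(t)=\mathbb E_y\big[v(1-e^{-at})\big],\qquad b(z)=1\wedge\sum_{x\ne\bar x}z_x.
$$

Here $b$ is the exposure. Since $w_y'=F_v(\cdot,y)$, Lemma 2 shows that $w_y$ strictly increases up to $\bar s(y)$ and strictly decreases afterward. Let $K=\max v>0$ and $T=1+\max\bar s$.

**Step 1 (the gain).** *For all $y$ and $z$, we have $W_y(z)\le w_y(z_{\bar x})+K\,b(z)$.*

Indeed,

$$
W_y(z)-w_y(z_{\bar x})=\mathbb E_y\Big[v\,e^{-az_{\bar x}}\big(1-e^{-\sum_{x\ne\bar x}z_xf_x}\big)\Big],
$$

and the factor multiplying $v$ lies in $[0,b(z)]$.

**Step 2 (the loss).** *There is $c>0$ such that, for all $y$ and $z$, we have $W_y(z)\le w_y(\bar s(y))-c\,b(z)$.*

Let $r_x=f_x(\omega_0)/a(\omega_0)$. Then $r_{\bar x}=1$, so $\rho=\min_xr_x$ lies in $(0,1]$. For $x\ne\bar x$, Assumptions 1 and 2 give $v\,(r_xa-f_x)>0$ at every state other than $\omega_0$. By continuity and compactness, the constants

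$$
L=\min_{y,\;x\ne\bar x}\mathbb E_y\big[v\,(r_xa-f_x)\big],\qquad \delta=\min_y\big[w_y(\bar s(y))-w_y(T)\big]
$$

are positive. Set $c=\min\{\delta,\,Le^{-T/\rho}\}$.

Given $z$, let $\xi=\sum_xr_xz_x$. In every state,

$$
v\,(a\xi-z\cdot f)=\sum_{x\ne\bar x}z_x\,v\,(r_xa-f_x)\ge0.
$$

Also $a\xi\le\xi/\rho$ and $z\cdot f\le\max_xz_x\le\xi/\rho$. The mean value theorem for the exponential therefore gives

$$
w_y(\xi)-W_y(z)=\mathbb E_y\big[v\,(e^{-z\cdot f}-e^{-a\xi})\big]\ge e^{-\xi/\rho}\,\mathbb E_y\big[v\,(a\xi-z\cdot f)\big]\ge Le^{-\xi/\rho}\,b(z).
$$

If $\xi\le T$, the claim follows from $w_y(\xi)\le w_y(\bar s(y))$. If $\xi>T$, then $W_y(z)\le w_y(\xi)\le w_y(T)\le w_y(\bar s(y))-\delta$, and the claim follows from $b\le1$.

**Step 3 (averaging over the breakdown date).** Fix any profile $\sigma$. Write $z_t=z(t,y)$ and $b_t=b(z_t)$. Conditioning on $(y,\tau_d)$ and using (1),

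$$
V(\sigma)=\mathbb E\big[W_y(z_{\tau_d})\big],\qquad \bar V=\mathbb E\big[w_y(\tau_d\wedge\bar s(y))\big].\tag{A.1}
$$

Since $z_{\bar x}(t,y)\le t$, we have $w_y(z_{\bar x}(t,y))\le w_y(t\wedge\bar s(y))$. Apply Step 1 when $t<T$ and Step 2 when $t\ge T$ to obtain

$$
W_y(z_t)-w_y(t\wedge\bar s(y))\le K\,b_t-(K+c)\,b_t\,\mathbf 1_{t\ge T}.
$$

Because $\tau_d$ is memoryless and $b_t$ is nondecreasing,

$$
\mathbb E\big[b_{\tau_d}\mathbf 1_{\tau_d\ge T}\big]=e^{-\lambda T}\,\mathbb E[b_{T+\tau_d}]\ge e^{-\lambda T}\,\mathbb E[b_{\tau_d}].
$$

When $\lambda=0$, the same displays hold at $t=\infty$ by bounded convergence. Hence

$$
V(\sigma)\le\bar V-\varepsilon\,\mathbb E[b_{\tau_d}],\qquad\text{where }\varepsilon=(K+c)e^{-\lambda T}-K.
$$

We have $\varepsilon>0$ exactly when $\lambda$ is below the threshold (4).

Finally, given $y$, $\omega$, and $\tau_d=t$, the probability of a sale to a signal other than $\bar x$ is $\int_0^t(1-Q_\sigma)\sum_{x\ne\bar x}\gamma_xf_x\,dt'\le b_t$. Thus $N(\sigma)\le\mathbb E[b_{\tau_d}]$, which proves the inequality in the lemma. Waiting until $\bar s$ attains $\bar V$. ∎

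### A.3 Proof of Theorem 1

Whenever buyers best reply, Lemma 1 gives $V_S\le V\le\bar V$. The stated profile gives the seller $\mathbb E[(\bar p-v_S)\mathbf 1_{A_{\bar s}}]=\bar V$. It remains to check that $\bar p$ is well defined and that buyers best reply.

By Lemma 2 and Assumption 3, $\bar s$ is continuous and positive somewhere. Consider any $s$ with these two properties. Then $\nu_s>0$ and $A_s$ has positive probability, so $p=\mathbb E[v_B\mid A_s]$ is a feasible price. If the seller waits until $s$ with a constant offer $(p,m)$, the payoff (2) equals

$$
\sum_x\alpha'(x,p,m)\,B_x,\qquad\text{where }B_x=\int(v_B-p)f_x\nu_s\,d\mu.
$$

By the choice of price, $B_{\bar x}=\mathbb E[(v_B-p)\mathbf 1_{A_s}]=0$. The strictly increasing function $v_B-p$ thus takes both signs, and so crosses at some $\omega_1$. For $x\ne\bar x$, Assumption 2 gives

$$
(v_B-p)f_x<\frac{f_x(\omega_1)}{a(\omega_1)}\,(v_B-p)\,a\qquad\text{at every }\omega\ne\omega_1.
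$$

Integrating against $\nu_s\,d\mu$ yields $B_x<0$. So it is a best reply to accept exactly after signal $\bar x$. ∎

## Appendix B. Proofs: equilibria

### B.1 The last sale

**Lemma 3.** *Let $s$ be continuous and positive somewhere, and let $p=\mathbb E[v_B\mid A_s]$. Some type $y$ satisfies $s(y)>0$ and $F_v(s(y),y)<F_{p-v_S}(s(y),y)$.*

*Proof.* By Appendix A.3, $u=v_B-p$ crosses at some state and makes (3) vanish. Hence $F_u(t,y)\le0$ for some $y$ and some $t<s(y)$. Lemma 2 gives $F_u(s(y),y)<0$, and $F_u=F_v-F_{p-v_S}$. ∎

### B.2 Proof of Theorem 2

Suppose an equilibrium has $V_S\ge\bar V$. By Lemma 1 and $V_B\ge0$, it has $V_S=V=\bar V$, $V_B=0$, and $N=0$. Thus $\gamma_x=0$ almost everywhere for $x\ne\bar x$. Since $t\wedge\bar s(y)$ uniquely maximizes $w_y$ on $[0,t]$, including for $t=\infty$, (A.1) forces

$$
z_{\bar x}(\tau_d,y)=\tau_d\wedge\bar s(y)\quad\text{almost surely}.\tag{B.1}
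$$

So in each state a sale is as likely as $A_{\bar s}$, and $V_B=0$ says that the mean sale price is $\bar p$. Some offer with a price of at least $\bar p$ is therefore accepted with a probability $q>0$ after $\bar x$ and rejected after all other signals. If $\lambda>0$, then (B.1) implies $\gamma_{\bar x}=\mathbf 1_{t\le\bar s(y)}$ almost everywhere, so we can choose this offer with $q=1$.

For any exit times $s$, the seller can post this offer until $s(y)/q$. Since $q=1$ or $\lambda=0$, this earns at least $\mathbb E[(\bar p-v_S)\mathbf 1_{A_s}]$, which equals $\bar V$ at $s=\bar s$. By Lemma 3, some type has

$$
F_{\bar p-v_S}(\bar s(y),y)>F_v(\bar s(y),y)=0.
$$

By continuity and (3), slightly postponing the exits of nearby types earns more than $\bar V$. This contradicts equilibrium. ∎

### B.3 Proof of Theorem 3

As in Preusser's proof, the price comes from the intermediate value theorem.

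**Exit times.** For $p\in(\min v_S,\max v_S)$, the payoff $u=p-v_S$ crosses at $\omega_u=v_S^{-1}(p)$. Write $s^p=s_u$. The argument for Lemma 2 shows that $s^p(y)$ is jointly continuous in $(p,y)$.

For $y>y'$, let $\ell=g(y\mid\omega_u)/g(y'\mid\omega_u)$. Assumption 2 gives $u\,g(y\mid\cdot)>\ell\,u\,g(y'\mid\cdot)$ away from $\omega_u$. Hence

$$
F_u(t,y')\ge0\quad\Longrightarrow\quad F_u(t,y)>0.\tag{B.2}
$$

So $s^p$ is nondecreasing, and strictly increasing where positive.

**The price.** Let $p_0=\mathbb E_{\bar y}[v_Sa]/\mathbb E_{\bar y}[a]$, which lies in $(\min v_S,\max v_S)$. For $p>p_0$ we have $s^p(\bar y)>0$. By (3), the function

$$
D_\lambda(p)=\mathbb E[(v_B-p)\mathbf 1_{A_{s^p}}]
$$

is continuous in $(\lambda,p)$.

As $p\downarrow p_0$, the region $\{(t,y):t<s^p(y)\}$ shrinks to the point $(0,\bar y)$. This is because $s^{p_0}(\bar y)=0$, while (B.2) gives $F_{p_0-v_S}(0,y)<0$ for $y<\bar y$. At that point, $F_{v_B-p_0}=F_v>0$ by Assumption 3. Thus $D_0(p_1)>0$ for some $p_1$ slightly above $p_0$.

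As $p\uparrow\max v_S$, every $s^p(y)$ diverges, because $F_{\max v_S-v_S}>0$ everywhere. Hence $D_0(p)\to\mathbb E[v_B]-\max v_S<0$, and $D_0(p_2)<0$ for some $p_2\in(p_1,\max v_S)$.

Both signs persist for all small $\lambda$, so $D_\lambda$ has a zero $p^*\in[p_1,p_2]$. With $s^*=s^{p^*}$, this gives (5).

**Best replies.** Appendix A.3 establishes the buyers' best reply and the claims about their cutoffs. Buyers never pay more than $p^*$, so any seller strategy earns at most its expected surplus computed with $p^*-v_S$ in place of $v$.

The only property of $v$ used in Appendix A.2 is that it crosses at some state. Lemma 1 therefore applies to each $p-v_S$. Its constants $K,T,\rho,L,\delta$ are positive and continuous in $p$, so (4) has a positive minimum over $[p_1,p_2]$. When $\lambda$ is also below this minimum, no seller strategy earns more than $\mathbb E[(p^*-v_S)\mathbf 1_{A_{s^*}}]$. The stated strategy earns exactly this amount. ∎

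### B.4 Proof of Proposition 1

By Lemma 3 and (5), some type satisfies

$$
F_v(s^*(y),y)<F_{p^*-v_S}(s^*(y),y)=0.\tag{B.3}
$$

Lemma 2 gives $s^*(y)>\bar s(y)$, and continuity extends this to nearby types.

In the affine case, $v=\theta(\hat p-v_S)$ on the support of $\mu$, for some $\theta>0$ and $\hat p\in\mathbb R$. Then (B.3) implies $p^*>\hat p$. For $y\ge y_0$ and $t\le\bar s(y)$, it follows that

$$
F_{p^*-v_S}(t,y)>F_{\hat p-v_S}(t,y)=F_v(t,y)/\theta\ge0,
$$

where the last inequality extends to $y=y_0$ by continuity. Hence $s^*(y)>\bar s(y)$. ∎
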